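\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Nb}{\overline{\mathcal{N}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\solve}{\operatorname{solve}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}

\title{Optimal Statistical--Computational Trade-offs for\\ Kernel Two-Sample Tests with Random Features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectral regularized kernel two-sample tests attain the minimax separation $n^{-4\theta\beta/(4\theta\beta+1)}$, where $\theta$ is the smoothness of the likelihood ratio and $\beta$ is the decay exponent of the eigenvalues of the integral operator. For $\theta>\frac12-\frac1{4\beta}$, Mukherjee and Sriperumbudur showed that this rate can be reached with $l\asymp n^{2(\beta+1)/(4\theta\beta+1)}$ random features and $O(nl^2+l^3)$ operations. In this paper, we determine the least possible cost throughout that range. Up to constants, $n^{2\beta/(4\theta\beta+1)}$ features and $n^{1+2/(4\theta\beta+1)}$ operations are sufficient and, in the worst case over bounded feature maps, necessary. The optimal cost is always subquadratic. We also find the minimax separation for every combination of sample size, number of features and computational budget, up to constants when $\beta>3/2$ and up to logarithms otherwise. The form of the trade-off changes at $\beta=3/2$. The optimal test discards most of its features after a short screening, and the lower bounds cover all adaptive ways of evaluating features.
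\end{abstract}

\section{Introduction}

Given independent samples of size $n$ from distributions $P$ and $Q$, the two-sample problem asks whether $P=Q$. Kernel methods, starting with the maximum mean discrepancy (MMD) test \citep{gretton}, make it possible to address this question on general domains. The MMD test is not minimax optimal under Hellinger-type separation. \citet{hagrass} obtained an optimal test by weighting the difference of the mean embeddings with a regularized inverse of the covariance operator, at the price of $O(n^3)$ operations.

Random features \citep{rahimi} are a standard way to lower such costs. They apply to kernels of the form
\begin{equation}\label{eq:kernel}
K(x,y)=\int_\Theta\varphi(x,\omega)\varphi(y,\omega)\,d\Xi(\omega),
\end{equation}
and replace the integral by an average over $l$ draws from $\Xi$. \citet{ms} proved that the spectral regularized test remains minimax optimal when $l$ is large enough. Their conditions are sufficient ones. The resulting test is faster than the exact test only on part of the range where it is optimal, and faster than the quadratic MMD test on a still smaller part.

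This leaves two questions. How many features and how much computation does minimax optimality require? And what is the best separation when the budget is smaller than that? We answer both for the whole range of smoothness in which \citet{ms} establish optimality.

\subsection{Contributions}
Let $\theta$ be the smoothness index of the likelihood ratio, let the eigenvalues of the integral operator decay as $i^{-\beta}$, and suppose $\theta>\frac12-\frac1{4\beta}$.
\begin{itemize}
\item[(i)] \emph{The cost of minimax optimality.} We construct a test of level $\alpha$ that attains the minimax rate at the cost shown in Table~\ref{tab} (Section~\ref{sec:oracle}). Neither the number of features nor the number of operations can be reduced by more than a constant factor (Section~\ref{sec:complexity}). Under exponential decay with $\theta>\frac12$, the test needs $O(n\log^2n)$ operations.
\item[(ii)] \emph{The full trade-off.} With $l$ features and $q$ feature evaluations, the minimax separation for $\beta>\frac32$ is of order
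\[
n^{-\frac{4\theta\beta}{4\theta\beta+1}}+l^{-2\theta}+q^{-\frac{4\theta\beta}{4\theta\beta+3}}.
\]
For $\beta\le\frac32$ the last term takes a different form, which we determine up to logarithms. This is our main result, Theorem~\ref{thm:main}.
\item[(iii)] \emph{Adaptation.} A sequential version needs no knowledge of $\theta$ or $\beta$. It loses a power of $\log\log n$ in separation and, under the alternative, stops within the cost in (i) (Section~\ref{sec:adapt}).
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
& Features $l$ & Operations & Operations at $\theta=1$, $\beta=2$\\
\midrule
\citet{hagrass} & exact kernel & $n^3$ & $n^3$\\
\citet{ms} & $n^{\frac{2(\beta+1)}{4\theta\beta+1}}$ & $nl^2+l^3$ & $n^{7/3}$\\
This paper (optimal) & $n^{\frac{2\beta}{4\theta\beta+1}}$ & $n^{1+\frac{2}{4\theta\beta+1}}$ & $n^{11/9}$\\
\bottomrule
\end{tabular}
\caption{Orders of the resources used to attain the separation $n^{-4\theta\beta/(4\theta\beta+1)}$.}
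\label{tab}
\end{table}

\subsection{Related work}
The closest work is \citet{ms}, whose setting we adopt. Regularized tests with the exact kernel have been studied further by \citet{liyuan} and \citet{hs26}. Fast versions of the unregularized MMD test use random features \citep{choikim}, the Nystr\"om method \citep{chatalic}, or the structure of product kernels in low dimension \citep{cps}. Their guarantees concern Sobolev or MMD-separated alternatives. The method of \citet{cps} runs in near-linear time in fixed dimension. This is compatible with our lower bounds, which concern tests that see the data only through the features of a general kernel \eqref{eq:kernel}.

Our test combines several known ideas. In kernel approximation and regression, about $1/\lambda$ plain features suffice at regularization level $\lambda$, up to a logarithm, and sampling by leverage scores reduces this to about the effective dimension \citep{bach,avron}. \citet{liton} resample from a pool of features after evaluating the whole pool on the data. Sampling in proportion to residuals is due to \citet{deshpande}, and online and multiscale versions appear in \citet{cohen}, \citet{musco} and \citet{rudi}. We estimate scores by random projections, as in \citet{spielman}, and solve linear systems by the method of \citet{leventhal}. The last step is a witness test \citep{kubler} with a self-normalized threshold \citep{efron}. Section~\ref{sec:small} uses Levin's work investment strategy \citep[see][]{goldreich}.

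Two ingredients allow us to match the lower bounds. One is a screening cascade that rejects most features after a few evaluations, so that the pool is never evaluated in full. The other is a bound for one round of sampling that loses no logarithm (Lemma~\ref{lem:round}).

The lower bounds use a mixture of alternatives and are related in spirit to testing under information constraints \citep{acharya}. They rest on a Gaussian model with low-rank noise at every scale, which a test can cancel only by evaluating many features at the same observation.

The paper is organized as follows. Section~\ref{sec:def} fixes notation and Section~\ref{sec:setup} states the problem. The tests are presented in Section~\ref{sec:test}, and the lower bounds and the trade-off in Section~\ref{sec:complexity}. Proofs are in Section~\ref{sec:proofs}, with auxiliary results in Appendix~\ref{app}.

\section{Definitions, notations, and preliminaries}\label{sec:def}

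We write $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ for relations up to constants that depend only on the fixed parameters $\alpha,\delta,\theta,\beta,\tau,A,c_1$ of Section~\ref{sec:setup}. The letters $c,C$ denote such constants and may change between occurrences. The positive semidefinite order is $\preceq$, and $a\wedge b=\min\{a,b\}$.

\subsection{Integral operator and effective dimension}
Let $R=(P+Q)/2$ and $u=dP/dR-1$, so that $|u|\le1$ and $P-Q=2uR$. Norms and inner products of functions are those of $L^2(R)$. Put $f_\omega=\varphi(\cdot,\omega)-\int\varphi(x,\omega)\,dR(x)$. The centered integral operator of $K$ is
\[
\T=\int_\Theta f_\omega\otimes f_\omega\,d\Xi(\omega),
\]
with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Define
\[
\N(\lambda)=\Tr\big(\T(\T+\lambda I)^{-1}\big),\qquad \Nb_t=\sum_{s=1}^t\big(1+\N(2^{-s})\big).
\]
If $\lambda_i\le Ai^{-\beta}$ with $\beta>1$, then $\N(2^{-t})\le\Nb_t\lesssim2^{t/\beta}$. If $\lambda_i\le Ae^{-\tau i}$, then $\N(2^{-t})\lesssim t$ and $\Nb_t\lesssim t^2$.

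\subsection{Dictionaries}
A \emph{dictionary} is a finite list $D=(\omega_j,p_j)_{j\le|D|}$ with $\omega_j\in\Theta$ and $p_j\in(0,1]$. Its feature map, total weight and operator are
\[
\Psi_D(x)=\big(\varphi(x,\omega_j)/\sqrt{p_j}\big)_{j},\qquad \Lambda_D=\sum_j\frac1{p_j},\qquad \T_D=\sum_j\frac{f_{\omega_j}\otimes f_{\omega_j}}{p_j}.
\]
The \emph{residual} of $g\in L^2(R)$ is the quadratic form
\begin{equation}\label{eq:rho}
\rho_D(g)=\langle g,(I+\T_D)^{-1}g\rangle=\min_{c\in\R^{|D|}}\Big\{\Big\|g-\sum_jc_jf_{\omega_j}\Big\|^2+\sum_jp_jc_j^2\Big\}.
\end{equation}
It is at most $\|g\|^2$ and does not increase when $D$ is enlarged. We also write
\[
\zeta_D=\|u\|^2-\rho_D(u),\qquad \N_D=\Tr\big(\T_D(I+\T_D)^{-1}\big)\le|D|.
\]

\section{Problem setup}\label{sec:setup}

\subsection{Assumptions}
We observe independent samples $X_1,\dots,X_n$ from $P$ and $Y_1,\dots,Y_n$ from $Q$. Unequal sizes of the same order only affect constants. The following is the assumption of \citet{ms}, with the bound on the features scaled to one.

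\medskip
\noindent$\boldsymbol{(A)}$ The kernel has the form \eqref{eq:kernel}, where $\mathcal X$ and $\Theta$ are second countable, $\Xi$ is a Borel probability measure, and $\varphi:\mathcal X\times\Theta\to[-1,1]$ and $K$ are continuous.

\medskip
Fix $A,c_1>0$, $\beta>1$ and $\theta>0$. The class of alternatives is
\[
\mathcal P_{\theta,\Delta}=\big\{(P,Q):\ u=\T^\theta g\text{ with }\|g\|\le c_1,\quad \|u\|^2\ge\Delta,\quad \lambda_i\le Ai^{-\beta}\text{ for all }i\big\}.
\]
It is empty for $\Delta>1$. By \emph{exponential decay} we mean the same class with $\lambda_i\le Ae^{-\tau i}$, $\tau>0$. In both cases, the spectral theorem gives
\begin{equation}\label{eq:source}
\|\mathbf 1_{[0,\lambda)}(\T)u\|^2\le c_1^2\lambda^{2\theta}\qquad(\lambda>0).
\end{equation}

\subsection{Minimax testing with a budget}
An \emph{$(l,q)$-test} draws $\omega_1,\dots,\omega_l$ independently from $\Xi$ and learns about the data only through at most $q$ evaluations $\varphi(X_i,\omega_j)$ or $\varphi(Y_i,\omega_j)$. It may be randomized, and each evaluation may be chosen after seeing the earlier ones. No limit is placed on its other computations. It has level $\alpha$ if it rejects with probability at most $\alpha$ whenever $P=Q$.

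Fix $\alpha,\delta>0$ with $\alpha+\delta<1$. Let $\Delta^*(n,l,q)$ be the infimum of those $\Delta$ for which, for every $(\varphi,\Xi)$ satisfying $(A)$, some $(l,q)$-test of level $\alpha$ has power at least $1-\delta$ on $\mathcal P_{\theta,\Delta}$.

For upper bounds we count \emph{operations}. An arithmetic operation, a random draw and an evaluation of $\varphi$ each count as one. A test that uses $q$ operations makes at most $q$ evaluations, so a lower bound on evaluations is also a lower bound on running time.

\section{Thinned random feature test}\label{sec:test}

\subsection{Construction of the test statistic and the test}
The construction has three parameters: a number of rounds $T$, a block size $n_0$, and a precision $\nu$ of logarithmic size. We put $L=2^T$, so that $1/L$ plays the role of the regularization parameter. Throughout, $C_0$ is a large absolute constant.

\paragraph{Sample splitting.} Reserve two disjoint sets of $n_0$ indices, the training block and the testing block. At each remaining index, select $X_i$ or $Y_i$ by a fair coin. This gives an i.i.d.\ sample from $R$, which we group into pairs $z=(Z,Z')$, called \emph{rows}. The variables
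\[
\psi_\omega(z)=\big(\varphi(Z,\omega)-\varphi(Z',\omega)\big)/\sqrt2
\]
satisfy $\psi_\omega^2\le2$ and $\E\psi_\omega\psi_{\omega'}=\langle f_\omega,f_{\omega'}\rangle$.

Round $t$ receives its own $r_t=\lceil C_02^t\nu^2\rceil$ rows. Given these rows and a dictionary $D$, let $b_\omega=r_t^{-1/2}(\psi_\omega(z_i))_{i\le r_t}$. Let $B$ be the matrix with columns $b_{\omega_j}/\sqrt{p_j}$, and let $M=I+BB^\top$. We write $\solve(v)$ for the approximation of $M^{-1}v$ given by $\lceil C_0r_t\nu\rceil$ steps of randomized coordinate descent (Lemma~\ref{lem:solve}).

\paragraph{Scores.} Draw $J=\lceil C_0\nu\rceil$ independent pairs of standard Gaussian vectors $g_i\in\R^{r_t}$, $g_i'\in\R^{|D|}$, and store $\tilde v_i=\solve(g_i+Bg_i')$. The \emph{score} of a feature $\omega$ is
\begin{equation}\label{eq:score}
\hat\rho_t(\omega)=12\Big(2^{-t}+\frac1J\sum_{i=1}^J(\tilde v_i^\top b_\omega)^2\Big).
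\end{equation}
It estimates $\rho_D(f_\omega)+2^{-t}$ within a constant factor (Lemma~\ref{lem:score}).

\paragraph{Thinning.} Start from $D_0=\emptyset$. In round $t=1,\dots,T$, let
\[
p_t(\omega)=\min\{1,\hat\rho_1(\omega),\dots,\hat\rho_{t-1}(\omega)\},
\]
and do the following.
\begin{enumerate}
\item Draw $2^t$ new features from $\Xi$, each with an independent uniform variable $U$ on $[0,1]$.
\item For each new $\omega$, compute $\hat\rho_1(\omega),\hat\rho_2(\omega),\dots,\hat\rho_{t-1}(\omega)$ in this order. Discard $\omega$ as soon as a score is smaller than its $U$.
\item Form $D_t$ by adding $(\omega,p_t(\omega))$ to $D_{t-1}$ for every surviving $\omega$.
\item Build $\hat\rho_t$ from $D_t$ and the rows of round $t$.
\end{enumerate}
Thus $\omega$ is kept with probability $p_t(\omega)$. The expensive scores are computed only for the few features that pass the cheap ones.

\paragraph{Witness test.} Given a dictionary $D$ and the rows of round $t$, let $\hat\eta$ be the average of $\Psi_D(X_i)-\Psi_D(Y_i)$ over the training block. Put $\tilde w=\hat\eta-B^\top\solve(B\hat\eta)$, which approximates $(I+B^\top B)^{-1}\hat\eta$. On the testing block, compute $d_i=\tilde w^\top(\Psi_D(X_i)-\Psi_D(Y_i))$ and reject when
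\begin{equation}\label{eq:reject}
\sum_id_i>\Big(2\log(1/\alpha)\sum_id_i^2\Big)^{1/2}.
\end{equation}
The \emph{thinned test} is the witness test applied to $D_T$ with the rows of round $T$. To enforce a budget, we stop and accept when the budget is spent.

\subsection{Oracle test}\label{sec:oracle}
We first treat the case in which $T$ may depend on $\theta$ and $\beta$. The following result is proved in Section~\ref{pf:oracle}.

\begin{theorem}[Level, power and cost]\label{thm:oracle}
Suppose $(A)$ holds and let $a=\log(e/\alpha)$. The thinned test has level $\alpha$ and draws fewer than $2L$ features. Moreover, there is $C$, depending only on $\delta$, with the following property. Suppose $\nu\ge C\log(n_0L)$, $n\ge2n_0+CL\nu^2$, and
\begin{equation}\label{eq:cond}
\big\langle u,(I+\tfrac L2\T)^{-1}u\big\rangle\le\frac{\|u\|^2}{C},\qquad n_0\|u\|^2\ge C\Big(\sqrt{a\,\N(1/L)}+a\Big).
\end{equation}
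Then, with probability at least $1-\delta$, the test rejects within $C(n_0+L\nu^4)\Nb_T$ operations.
\end{theorem}

The next two corollaries, proved in Section~\ref{pf:cor}, specialize this to the two types of decay. Under polynomial decay it is convenient to write
\[
k=\Delta^{-1/(2\theta\beta)}
\]
for the number of directions that matter at separation $\Delta$.

\begin{corollary}[Polynomial decay]\label{cor:poly}
Let $\theta>\frac12-\frac1{4\beta}$ and $0<\Delta\le1$. With suitable parameters, the thinned test has power at least $1-\delta$ on $\mathcal P_{\theta,\Delta}$ using
\[
O(\sqrt k/\Delta)\text{ observations},\qquad O(k^\beta)\text{ features},\qquad O(k^{3/2}/\Delta)\text{ operations}.
\]
In particular, it attains $\Delta\asymp n^{-\frac{4\theta\beta}{4\theta\beta+1}}$ with $O(n^{\frac{2\beta}{4\theta\beta+1}})$ features and $O(n^{1+\frac2{4\theta\beta+1}})$ operations.
\end{corollary}

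\begin{corollary}[Exponential decay]\label{cor:exp}
Under exponential decay with $\theta>\frac12$, and for large $n$, the thinned test attains $\Delta\asymp\sqrt{\log n}/n$ with $O\big((n/\sqrt{\log n})^{1/(2\theta)}\big)$ features and $O(n\log^2n)$ operations.
\end{corollary}

The exponent of $n$ in the cost in Corollary~\ref{cor:poly} is less than $1+1/\beta$. For the separation in Corollary~\ref{cor:exp}, \citet{ms} require $\log n$ times as many features, and their cost bound is $O(n^{1+1/\theta}\log^2n)$.

\subsection{Testing with smaller dictionaries}\label{sec:small}
One can also use dictionaries of size $m\ll k$ together with more observations. A single small dictionary may miss the signal, so the last round is repeated many times. The following result is proved in Section~\ref{pf:small}.

\begin{theorem}[Small dictionaries]\label{thm:small}
Suppose $(A)$ holds, $\theta>0$ and $0<\Delta\le1$. Put $\lambda=\frac12\wedge(\Delta/2c_1^2)^{1/(2\theta)}$. Let $L=2^T\in[2,1/\lambda]$ and $m=L^{1/\beta}$. For some $\nu\asymp\log(2/\Delta)$, there is a test of level $\alpha$ and power at least $1-\delta$ on $\mathcal P_{\theta,\Delta}$ that uses $O(\nu/\lambda)$ features,
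\[
O\Big(\nu^2\Big[\frac{m^{1/2-\beta}}{\lambda\Delta}+L\Big]\Big)\text{ observations},\quad\text{and}\quad
O\Big(\nu^5\Big[\frac{m^{3/2-\beta}}{\lambda\Delta}+\frac m\lambda\Big]\Big)\text{ operations}.
\]
\end{theorem}

The factor $m^{3/2-\beta}$ shows that small dictionaries save computation when $\beta<\frac32$.

\subsection{Adaptation for the choice of regularization parameter}\label{sec:adapt}
Take $n_0=\lfloor n/3\rfloor$ and $\nu=C\log n$ with $C=C(\delta)$ large. Run the rounds for as long as rows are available. After round $t$, apply the witness test to $D_t$ at level $\alpha/(2t^2)$, and stop at the first rejection. This test does not depend on $\theta$, $\beta$, $A$ or $c_1$.

\begin{corollary}[Adaptive test]\label{cor:adapt}
This test has level $\alpha$. Let $\theta>\frac12-\frac1{4\beta}$, let $n$ be large, and let
\[
\Delta=C\big(\sqrt{\log\log n}/n\big)^{\frac{4\theta\beta}{4\theta\beta+1}}
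\]
with $C$ large enough. For every pair in $\mathcal P_{\theta,\Delta}$, with probability at least $1-\delta$, the test rejects after $O(n^{\frac{2\beta}{4\theta\beta+1}})$ features and $O(n^{1+\frac2{4\theta\beta+1}})$ operations.
\end{corollary}

The proof is in Section~\ref{pf:cor}. For comparison, the adaptive test of \citet{ms} has $\log\log n$ in place of its square root, and its guarantee requires $l\gtrsim n^2$.

\section{Computational complexity of minimax testing}\label{sec:complexity}

\subsection{Lower bounds}
The following result is proved in Section~\ref{pf:lower}. One feature map serves for all sample sizes and budgets.

\begin{theorem}[Necessary resources]\label{thm:lower}
For every $\beta>1$ there is a pair $(\varphi,\Xi)$ satisfying $(A)$ with the following property. Let $\Delta$ be small enough, let $k=\Delta^{-1/(2\theta\beta)}$, and suppose that an $(l,q)$-test of level $\alpha$ has power at least $1-\delta$ on $\mathcal P_{\theta,\Delta}$. Then $l\gtrsim k^\beta$. If $\theta>\frac1{4\beta}$, then also
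\begin{equation}\label{eq:low1}
n\gtrsim\frac{\sqrt k}{\Delta},\qquad nq\gtrsim\frac{k^2}{\Delta^2},
\end{equation}
and
\begin{equation}\label{eq:low2}
q\gtrsim\frac{k^{3/2}}{\Delta}\quad\text{if }\beta>\tfrac32,\qquad\quad
q^{\beta-\frac12}(n\wedge q)^{\frac32-\beta}\gtrsim\frac{k^\beta}{\Delta\log^2k}\quad\text{if }\beta\le\tfrac32.
\end{equation}
\end{theorem}

The distributions in the proof satisfy the two-sided condition $\lambda_i\asymp i^{-\beta}$ used by \citet{ms}. The bounds \eqref{eq:low1} and \eqref{eq:low2} remain valid if the test may choose its features freely instead of drawing them from $\Xi$. Hence no other sampling scheme can improve on them.

\subsection{The statistical--computational trade-off}
Combining the upper and lower bounds gives the main result, proved in Section~\ref{pf:main}.

\begin{theorem}[Minimax separation under a budget]\label{thm:main}
Let $\beta>1$ and $\theta>\frac12-\frac1{4\beta}$.
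\begin{itemize}
\item[(i)] For large $n$, the separation $\Delta^*(n,l,q)\asymp n^{-\frac{4\theta\beta}{4\theta\beta+1}}$ is attained if and only if
\[
l\gtrsim n^{\frac{2\beta}{4\theta\beta+1}}\qquad\text{and}\qquad q\gtrsim n^{1+\frac2{4\theta\beta+1}}.
\]
\item[(ii)] If $\beta>\frac32$, then for all $n,l,q\ge1$,
\[
\Delta^*(n,l,q)\asymp n^{-\frac{4\theta\beta}{4\theta\beta+1}}+l^{-2\theta}+q^{-\frac{4\theta\beta}{4\theta\beta+3}}.
\]
\item[(iii)] If $\beta\le\frac32$, then, up to a power of $\log(2+n\wedge l\wedge q)$, $\Delta^*(n,l,q)$ is of order
\[
n^{-\frac{4\theta\beta}{4\theta\beta+1}}+l^{-2\theta}+\Big(q^{\beta-\frac12}(n\wedge q)^{\frac32-\beta}\Big)^{-\frac{2\theta}{2\theta+1}}.
\]
\end{itemize}
All upper bounds are attained by tests that use at most $q$ operations in total.
\end{theorem}

The two regimes call for different uses of a short budget. When $\beta>\frac32$, it is optimal to discard observations and run the thinned test on the rest. When $\beta<\frac32$, it is optimal, up to logarithms, to keep $n\wedge q$ observations and shrink the dictionaries to size about $q/(n\wedge q)$.

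\section{Conclusion}
We determined the number of random features and the running time needed for minimax optimal kernel two-sample testing, together with the best separation under smaller budgets. Three points remain open. The logarithmic factors in Theorem~\ref{thm:main}(iii) are not matched. For $\theta\le\frac12-\frac1{4\beta}$, Theorems~\ref{thm:oracle} and \ref{thm:small} still apply, but we do not determine the optimal trade-off. Finally, the lower bounds are worst-case statements under $(A)$, and a particular kernel may admit faster tests.

\section{Proofs}\label{sec:proofs}

The upper bounds use the \emph{idealized run} defined before Proposition~\ref{pro:thin}, in which every score is accurate. By part (e) of that proposition, it agrees with the actual run with high probability.

\subsection{Proof of Theorem \ref{thm:oracle}}\label{pf:oracle}
Suppose $P=Q$. Conditionally on everything outside the testing block, the $d_i$ are independent and symmetric. Condition further on their absolute values. Hoeffding's inequality for the signs shows that \eqref{eq:reject} has probability at most $\alpha$. The number of features drawn is $\sum_{t\le T}2^t<2L$.

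Now assume \eqref{eq:cond}. The rows use $2\sum_tr_t=O(L\nu^2)$ indices, so there are enough observations. In the idealized run, Proposition~\ref{pro:thin}(a) gives $\E\rho_{D_T}(u)\le\|u\|^2/C$, and part (b) gives $\E\N_{D_T}\le2\N(1/L)$. By Markov's inequality and part (c), for $C$ large the following hold together with probability at least $1-\delta/4$:
\[
\zeta_{D_T}\ge\tfrac12\|u\|^2,\qquad \N_{D_T}\le\tfrac{32}\delta\N(1/L),\qquad D_T\text{ is $T$-regular}.
\]
The dictionary $D_T$ is independent of the two blocks and of the rows of round $T$. On this event, Lemma~\ref{lem:witness} and the second condition in \eqref{eq:cond} give rejection with conditional probability at least $1-\delta/4$.

By Proposition~\ref{pro:thin}(b),(d) and Lemma~\ref{lem:witness}, the expected cost is $O((n_0+L\nu^4)\Nb_T)$. By Markov's inequality, the stated bound on the cost fails with probability at most $\delta/4$. Finally, the actual and idealized runs differ with probability at most $2TLe^{-\nu}\le\delta/4$. \qed

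\subsection{Proofs of Corollaries \ref{cor:poly}, \ref{cor:exp} and \ref{cor:adapt}}\label{pf:cor}
By \eqref{eq:source}, for every $\lambda>0$,
\[
\big\langle u,(I+\tfrac L2\T)^{-1}u\big\rangle\le c_1^2\lambda^{2\theta}+\frac{2\|u\|^2}{L\lambda}.
\]
Take $\lambda$ to be a small multiple of $\Delta^{1/(2\theta)}$ and $L$ a large multiple of $1/\lambda$. The first condition in \eqref{eq:cond} then holds, with $L\asymp\Delta^{-1/(2\theta)}$.

Under polynomial decay, $L\asymp k^\beta$ and $\Nb_T\lesssim k$. The second condition in \eqref{eq:cond} holds for some $n_0\asymp\sqrt k/\Delta=k^{1/2+2\theta\beta}$. Take $\nu\asymp\log(2k)$. The assumption on $\theta$ says that $\beta<\frac12+2\theta\beta$, so $L\nu^4\lesssim n_0$. Theorem~\ref{thm:oracle} now gives Corollary~\ref{cor:poly}.

Under exponential decay, take $n_0=\lfloor n/3\rfloor$, $\nu\asymp\log n$ and $\Delta=C\sqrt{\log n}/n$. Then $\N(1/L)\lesssim\log n$ and $\Nb_T\lesssim\log^2n$. Since $\theta>\frac12$, we have $L\nu^4=o(n)$. This gives Corollary~\ref{cor:exp}.

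The adaptive test has level at most $\sum_t\alpha/(2t^2)\le\alpha$. For its power, consider the round $T$ chosen above for the given $\Delta$. Since $L\nu^4=o(n)$, this round is reached unless the test has already rejected. At level $\alpha/(2T^2)$ we have $a\lesssim\log\log n$. The second condition in \eqref{eq:cond} therefore follows from
\[
n\Delta\ge C\Delta^{-1/(4\theta\beta)}\sqrt{\log\log n},
\]
which holds for the stated $\Delta$. The earlier witness tests add an expected cost of order $\sum_{t\le T}(n+2^t\nu^3)2^{t/\beta}\lesssim nL^{1/\beta}$. Applying Theorem~\ref{thm:oracle} with $\delta/2$, and Markov's inequality to this extra cost, proves Corollary~\ref{cor:adapt}. \qed

\subsection{Proof of Theorem \ref{thm:small}}\label{pf:small}
Put $\epsilon=L\lambda/6$ and $j_*=\lceil\log_2(2/\epsilon)\rceil$. For $1\le j\le j_*$, let
\[
N_j=\big\lceil4j_*\log(4/\delta)\,2^{-j}/\epsilon\big\rceil,\qquad n_j=\big\lceil C\nu\sqrt m\,2^j/\Delta\big\rceil.
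\]
Run rounds $1,\dots,T-1$ once. For each $j$, run steps 1--3 of round $T$ independently $N_j$ times, always starting from $D_{T-1}$. Apply the witness test to each resulting dictionary, with block size $n_j$ and level $\alpha/\sum_iN_i$. All these tests share the rows of round $T$ and use initial segments of the same two blocks. Reject if any of them rejects. The level is at most $\alpha$ by the union bound.

All counts involved are polynomial in $\nu/\Delta$. Taking $\nu$ to be a large multiple of $\log(2/\Delta)$, we may therefore work with the idealized run and assume that every dictionary is $T$-regular, at a cost of $\delta/8$ in probability.

By \eqref{eq:source}, at least half of $\|u\|^2$ lies on eigenvalues that are at least $\lambda$. Let $D$ be one of the dictionaries and $y=\zeta_D/\|u\|^2\in[0,1]$. Proposition~\ref{pro:thin}(a) gives
\[
\E[y\mid\F_{T-1}]\ge\frac12\cdot\frac{L\lambda/2}{1+L\lambda/2}\ge\epsilon.
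\]
Since $y\le\epsilon/2+\sum_{j\le j_*}2^{1-j}\mathbf 1\{y\ge2^{-j}\}$, there is an $\F_{T-1}$-measurable index $j$ with
\[
\Prob(y\ge2^{-j}\mid\F_{T-1})\ge\frac{\epsilon2^j}{4j_*}.
\]
Hence, with probability at least $1-\delta/4$, one of the $N_j$ dictionaries in group $j$ has $\zeta_D\ge2^{-j}\Delta$.

By Proposition~\ref{pro:thin}(b) and Markov's inequality, $|D_{T-1}|+L\pi_T\lesssim m$ with probability at least $1-\delta/16$. Given $\F_{T-1}$, the number of features kept in a repetition is binomial with mean $L\pi_T$. It exceeds $2L\pi_T+\nu$ with probability at most $e^{-\nu}$. So, with probability at least $1-\delta/8$, every dictionary has $\N_D\le|D|\lesssim m+\nu$.

Apply Lemma~\ref{lem:witness} to the first dictionary in group $j$ with $\zeta_D\ge2^{-j}\Delta$. Its selection is independent of the blocks and of the rows of round $T$. Here $a\lesssim\nu$, so $\sqrt{a\N_D}+a\lesssim\nu\sqrt m$, while $n_j\zeta_D\ge C\nu\sqrt m$. For $C$ large, this witness test rejects with probability at least $1-\delta/4$.

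It remains to count resources. We have $j_*\lesssim\nu$, $N_j\lesssim\nu2^{-j}/\epsilon$ and $n_j\lesssim\nu\sqrt m/(\epsilon\Delta)$. The number of features is $O(L\sum_jN_j)=O(\nu/\lambda)$, and the number of observations is $O(n_{j_*}+L\nu^2)$. The expected number of operations is of order at most
\[
\sum_jN_j(n_j+L\nu^4)m\lesssim\frac{\nu^3m^{3/2}}{\epsilon\Delta}+\frac{\nu^5Lm}{\epsilon}.
\]
Stopping at a large multiple of this bound loses at most $\delta/4$ in power. Since $\epsilon\asymp m^\beta\lambda$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{pf:lower}

\paragraph{The feature map.} Let $\mathbb S=\{0,1\}^{\mathbb N}$. Take $\Theta$ to be the disjoint union of $\mathbb N$ and $\mathbb S$, and take
\[
\mathcal X=[-1,1]^{\mathbb N}\times C(\mathbb S,[-1,1]),
\]
with the uniform norm on the second factor. Define $\varphi((b,x),j)=b_j$ for $j\in\mathbb N$ and $\varphi((b,x),\omega)=x(\omega)$ for $\omega\in\mathbb S$. Let $\Xi$ put mass $\frac12$ uniformly on $\mathbb S$, and masses $\xi_j\propto j^{-\beta}$ with sum $\frac12$ on $\mathbb N$. Then $(A)$ holds.

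When $k$ is a power of two, we identify $x\in[-1,1]^k$ with a function of the first $\log_2k$ digits of $\omega$. An evaluation at $\omega\in\mathbb S$ then reveals one coordinate of $x$.

Under every pooled distribution $R$ below, the $b_j$ are independent and uniform on $\{\pm\sqrt{a_0}\}$, and $x$ is centered and independent of $b$. Here $a_0$ is a small constant. The operator $\T$ then has the eigenvalues $a_0\xi_j$ on the functions $b_j$, and the eigenvalues of $\operatorname{Cov}(x)/(2k)$ on the linear functions of $x$.

\paragraph{The bound on $l$.} Take $x=0$ and $u=\sqrt\Delta\operatorname{sign}(b_j)$, where $j$ is the largest index with $\sqrt\Delta(a_0\xi_j)^{-\theta}\le c_1$. For $a_0$ small, the pair $(1\pm u)R$ lies in $\mathcal P_{\theta,\Delta}$, and $\xi_j\asymp k^{-\beta}$. If feature $j$ is not drawn, the test sees the same law as under $P=Q=R$. Hence $1-\delta\le\alpha+l\xi_j$, which gives $l\gtrsim k^\beta$.

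\medskip
For the remaining bounds, redefine $k$ as the largest power of two below $c\Delta^{-1/(2\theta\beta)}$, with $c$ small. All $o(1)$ terms refer to $k\to\infty$. Since $\theta>\frac1{4\beta}$,
\begin{equation}\label{eq:small}
\Delta\sqrt k\log^3k=o(1).
\end{equation}

\paragraph{Step 1: the alternatives.} Let $\Sigma$, $\sigma^2=a_0k^{1-\beta}$ and $h$ be as in Lemma~\ref{lem:sigma}, and let $\gamma=N(0,\Sigma)$. Draw $\mu\sim N(0,\epsilon^2I_k)$ with $\epsilon^2=8\Delta\sigma^2/k$. Put
\[
u_\mu(x)=\mu^\top\Sigma^{-1}x,\qquad V=\mu^\top\Sigma^{-1}\mu.
\]
Call $\mu$ \emph{typical} if $2\Delta\le V\le16\Delta$ and $\|\mu\|_\infty^2\le4\epsilon^2\log k$. By Lemma~\ref{lem:sigma}(i) and standard Gaussian and chi-square tail bounds, $\mu$ is typical with probability $1-o(1)$.

For typical $\mu$, let $G=\{x:\|x\|_\infty\le1,\ |u_\mu(x)|\le1\}$. Lemma~\ref{lem:sigma}(iii) gives $\gamma(G^c)\le e^{-c\log^2k}$. Let $R_\mu=\gamma(\cdot\mid G)$, and let $P_\mu=(1+u_\mu)R_\mu$ and $Q_\mu=(1-u_\mu)R_\mu$. These are probability measures because $G$ is symmetric. We append the independent coordinates $b$ to both.

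By the Cauchy--Schwarz inequality,
\[
\int_{G^c}(v^\top x)^2d\gamma\le\sqrt{3\gamma(G^c)}\;v^\top\Sigma v\qquad(v\in\R^k).
\]
Thus the covariance of $R_\mu$ lies between $\Sigma/2$ and $2\Sigma$. It follows that $\Delta\le\|u_\mu\|^2\le32\Delta$. By Lemma~\ref{lem:sigma}(ii), it also follows that $a_0\xi_i\le\lambda_i\le Ai^{-\beta}$ when $a_0$ is small.

The function $u_\mu$ is linear in $x$, and on such functions $\T\succeq\sigma^2I/(4k)$. Hence
\[
\|\T^{-\theta}u_\mu\|^2\le32\Delta(4k^\beta/a_0)^{2\theta}\le c_1^2
\]
by the choice of $k$. So $(P_\mu,Q_\mu)\in\mathcal P_{\theta,\Delta}$. As the null hypothesis we take $P=Q=\gamma(\cdot\mid\|x\|_\infty\le1)$.

\paragraph{Step 2: the transcript.} The test inspects at most $q$ observations. By exchangeability within each sample, we may replace $n$ by $n\wedge q$. Define
\[
H=\max\Big\{\sum_{i=1}^{2n}\sqrt{m_i}\,h(m_i):\ m_i\in\{0,\dots,k\},\ \sum_im_i\le q\Big\},
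\]
where terms with $m_i=0$ are zero. We claim that
\begin{equation}\label{eq:claim}
\epsilon^2H\ge(1-\alpha-\delta)/2.
\end{equation}
Suppose not. Since $h\ge1$, we have $n\le H\le\epsilon^{-2}$, so $n$ is at most polynomial in $k$.

Condition on the randomness of the test, on its features and on all coordinates $b$. These have the same law under all hypotheses. The test is now a deterministic rule that queries coordinates of $x_1,\dots,x_{2n}$, and we may assume that no query is repeated. Let $y_i=1$ on the first sample and $y_i=-1$ on the second.

Let $\Prob_\mu$ be the law of the transcript of queries and answers when the $x_i\sim N(y_i\mu,\Sigma)$ are independent. The rule may be extended arbitrarily to answers outside $[-1,1]$. The law of the transcript under our null hypothesis is within $o(1)$ of $\Prob_0$ in total variation.

At any stage, let $S_i$ be the set of coordinates of $x_i$ queried so far, let $m_i=|S_i|$, and let $\Sigma_{S_i}$ be the corresponding principal submatrix. Under $\Prob_0$, given the transcript, the $x_i$ are independent with laws $\gamma(\cdot\mid x_{i,S_i})$. This follows by induction on the number of queries. Define
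\[
U_i=y_i\,\mu_{S_i}^\top\Sigma_{S_i}^{-1}x_{i,S_i},\qquad V_i=\mu_{S_i}^\top\Sigma_{S_i}^{-1}\mu_{S_i}\le V.
\]
Then $U_i$ is the conditional expectation of $y_iu_\mu(x_i)$ under $\Prob_0$. A query of $x_i$ changes only $U_i$ and $V_i$. The increment $v$ of $V_i$ is predictable. The increment of $U_i$ is conditionally $N(0,v)$ under $\Prob_0$ and $N(v,v)$ under $\Prob_\mu$. The likelihood ratio is
\[
\frac{d\Prob_\mu}{d\Prob_0}=\prod_ie^{U_i-V_i/2}=\exp\Big(\mu^\top\mathbf s-\tfrac12\mu^\top\mathbf F\mu\Big),
\]
where $\mathbf s=\sum_iy_i\Sigma_{S_i}^{-1}x_{i,S_i}$ and $\mathbf F=\sum_i\Sigma_{S_i}^{-1}$, each term being padded with zeros.

\paragraph{Step 3: the Gaussian mixture is close to the null.} Let $\overline\Prob$ be the mixture of $\Prob_\mu$ over $\mu\sim N(0,\epsilon^2I)$. Gaussian integration gives
\begin{align*}
\log\frac{d\overline\Prob}{d\Prob_0}&=-\tfrac12\log\det(I+\epsilon^2\mathbf F)+\tfrac{\epsilon^2}2\mathbf s^\top(I+\epsilon^2\mathbf F)^{-1}\mathbf s\\
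&\ge\tfrac{\epsilon^2}2\big(\|\mathbf s\|^2-\Tr\mathbf F\big)-\tfrac{\epsilon^4}2\,\mathbf s^\top\mathbf F\mathbf s.
\end{align*}
Apply Step 2 with $\mu$ replaced by the $j$-th basis vector. It shows that, under $\Prob_0$, $\mathbf s_j$ is a martingale with conditionally Gaussian increments and predictable variation $\mathbf F_{jj}$. Therefore
\[
\mathbf s_j^2-\mathbf F_{jj}\qquad\text{and}\qquad \mathbf s_j^4-6\mathbf s_j^2\mathbf F_{jj}+3\mathbf F_{jj}^2
\]
are martingales that start at zero. The first gives $\E_0\|\mathbf s\|^2=\E_0\Tr\mathbf F$. The second, with the Cauchy--Schwarz inequality, gives $\E_0\mathbf s_j^4\le36\,\E_0\mathbf F_{jj}^2$.

At the end of the run, let $w=\sum_ih(m_i)\mathbf 1_{S_i}\in\R^k$. Lemma~\ref{lem:sigma}(iv) gives $\mathbf F\preceq\operatorname{diag}(w)$, and the triangle inequality gives $\|w\|\le H$. Hence
\[
\E_0\,\mathbf s^\top\mathbf F\mathbf s\le\sum_j\big(\E_0w_j^2\;\E_0\mathbf s_j^4\big)^{1/2}\le6\,\E_0\|w\|^2\le6H^2.
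\]
So $\mathrm{KL}(\Prob_0\,\|\,\overline\Prob)\le3\epsilon^4H^2$. By Pinsker's inequality,
\begin{equation}\label{eq:tv}
\mathrm{TV}(\Prob_0,\overline\Prob)\le\sqrt{3/2}\,\epsilon^2H\le\tfrac23(1-\alpha-\delta).
\end{equation}

\paragraph{Step 4: the alternatives are close to the Gaussian shifts.} Fix a typical $\mu$, and let $\Prob'_\mu$ be the law of the transcript under $(P_\mu,Q_\mu)$. We show that $\mathrm{TV}(\Prob_\mu,\Prob'_\mu)=o(1)$, uniformly in $\mu$ and in the rule.

The density of $x_i$ with respect to $\gamma$ differs from $1+y_iu_\mu$ by $O(\sqrt{\gamma(G^c)})$ in $L^1(\gamma)$. Since $n$ is polynomial in $k$, the joint density differs from $\prod_i(1+y_iu_\mu(x_i))$ by $o(1)$ in $L^1$. Taking conditional expectations given the transcript,
\[
\E_0\Big|\frac{d\Prob'_\mu}{d\Prob_0}-\prod_i(1+U_i)\Big|=o(1).
\]
Put $Z=\prod_i(1+U_i)e^{-U_i+V_i/2}$, which is a $\Prob_\mu$-martingale starting at one. Then
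\[
\mathrm{TV}(\Prob_\mu,\Prob'_\mu)\le\E_\mu\big[1\wedge|Z-1|\big]+o(1),
\]
so it suffices to show that the final value of $Z$ tends to one in probability.

Let $\bar u=V+\sqrt V\log k$, which is at most $\frac12$ for large $k$. Stop the process the first time some $|U_i|$ exceeds $\bar u$. Under $\Prob_\mu$, each $U_i-V_i$ is a martingale with conditionally Gaussian increments of total variance at most $V$. By the exponential maximal inequality, the process is stopped with probability at most $4ne^{-(\log k)^2/2}=o(1)$.

Before stopping, a query of $x_i$ multiplies $Z$ by $(1+s'g)e^{-sg+s^2/2}$. Here $s=\sqrt v$, $s'=s/(1+U_i)$, and $g$ is standard normal under $\Prob_0$. The conditional second moment of this factor under $\Prob_\mu$ is
\[
e^{s^2}\big((1-ss')^2+s'^2\big)\le\exp\big((s-s')^2+s^2s'^2\big)\le\exp\big(4v(\bar u^2+V)\big).
\]
Along every transcript, the increments $v$ add up to
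\[
\sum_iV_i\le\|\mu\|_\infty^2\sum_im_ih(m_i)\le4\epsilon^2H\sqrt k\log k\le4\sqrt k\log k.
\]
Since $\bar u^2+V\lesssim\Delta\log^2k$, the stopped martingale has second moment at most $\exp(C\Delta\sqrt k\log^3k)$. This is $1+o(1)$ by \eqref{eq:small}. Its mean is one, so it tends to one in probability, as required.

\paragraph{Step 5: conclusion.} By \eqref{eq:tv} and Step 4, the average power of the test over typical $\mu$ is at most
\[
\alpha+\tfrac23(1-\alpha-\delta)+o(1)<1-\delta.
\]
This contradiction proves \eqref{eq:claim}. Since $\epsilon^2\asymp\Delta k^{-\beta}$, we obtain $H\gtrsim k^\beta/\Delta$. We now bound $H$ from above in three ways.

First, $h\le\sigma^{-2}$ gives $H\lesssim k^{\beta-1}\min\{n\sqrt k,\sqrt{nq}\}$. This proves \eqref{eq:low1}.

Next, if $\beta>\frac32$, the function $x^{\beta-3/2}\log^{\beta-1}(e/x)$ is bounded on $(0,1]$. Hence $\sqrt m\,h(m)\lesssim mk^{\beta-3/2}$, and so $H\lesssim qk^{\beta-3/2}$.

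Finally, if $\beta\le\frac32$, then $\sqrt m\,h(m)\lesssim m^{\beta-1/2}\log^2k$. H\"older's inequality gives $H\lesssim q^{\beta-1/2}(n\wedge q)^{3/2-\beta}\log^2k$. The last two bounds prove \eqref{eq:low2}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}
The assumptions imply $\theta>\frac1{4\beta}$, so Theorem~\ref{thm:lower} applies in full. Note that
\[
\frac{\sqrt k}\Delta=\Delta^{-\frac{4\theta\beta+1}{4\theta\beta}},\qquad k^\beta=\Delta^{-\frac1{2\theta}},\qquad \frac{k^{3/2}}\Delta=\Delta^{-\frac{4\theta\beta+3}{4\theta\beta}},\qquad\frac{k^\beta}\Delta=\Delta^{-\frac{2\theta+1}{2\theta}}.
\]
Theorem~\ref{thm:lower} therefore gives the lower bounds in (ii) and (iii), and $\Delta^*\gtrsim n^{-4\theta\beta/(4\theta\beta+1)}$ for every $\beta$. Corollary~\ref{cor:poly} gives the upper bound in (ii) for every $\beta>1$, and hence sufficiency in (i).

For necessity in (i), let $\Delta\asymp n^{-4\theta\beta/(4\theta\beta+1)}$, so that $k\asymp n^{2/(4\theta\beta+1)}$ and $\Delta\asymp\sqrt k/n$. Theorem~\ref{thm:lower} gives $l\gtrsim k^\beta$ and $q\gtrsim k^2/(n\Delta^2)\asymp nk$.

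For the upper bound in (iii), let $\Delta$ be the stated rate times a large constant and a large power of $\log(2+n\wedge l\wedge q)$. We may assume $\Delta\le1$. Put $n'=n\wedge q$ and apply Theorem~\ref{thm:small} with $m\asymp k\wedge(q/n')$. It needs $O(\nu/\lambda)$ features, which is at most $l$.

Since $2\theta>1-\frac1{2\beta}$ and $L\le1/\lambda$, we have $\Delta\lesssim L^{-2\theta}\le\sqrt m/L$. So the first term dominates in each bracket of Theorem~\ref{thm:small}. As $mn'\lesssim q$, the requirements on observations and operations both follow from
\[
n'\ge C\nu^5\,\frac{m^{1/2-\beta}}{\lambda\Delta}.
\]
If $q/n'\le k$, this holds because of the third term of the rate. Otherwise $n'=n$ and $m\asymp k$, and it holds because of the first term. \qed

\appendix
\section{Technical results}\label{app}

Throughout, $(A)$ holds. The first lemma is the reason that the bounds on the number of features contain no logarithm.

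\begin{lem}[One round of thinning]\label{lem:round}
Let $D$ be a dictionary, and let $p:\Theta\to(0,1]$ be measurable with $p(\omega)\ge\rho_D(f_\omega)$. Draw $\omega_1,\dots,\omega_L$ from $\Xi$. Form $D^+$ by adding each $(\omega_j,p(\omega_j))$ to $D$, independently, with probability $p(\omega_j)$. Then, for every $g\in L^2(R)$,
\[
\E\,\rho_{D^+}(g)\le\big\langle g,(I+\tfrac L2\T)^{-1}g\big\rangle.
\]
\end{lem}
\begin{proof}
Let $v=(I+\frac L2\T)^{-1}g$, and let $\varepsilon_j$ indicate that $\omega_j$ is kept. Put $c_j=\varepsilon_j\langle v,f_{\omega_j}\rangle/(2p(\omega_j))$. By \eqref{eq:rho},
\[
\rho_{D^+}(g)\le\rho_D\Big(g-\sum_jc_jf_{\omega_j}\Big)+\sum_jp(\omega_j)c_j^2.
\]
The last sum has mean $\frac L4\langle v,\T v\rangle$. The terms $c_jf_{\omega_j}$ are independent with mean $\frac12\T v$, and $g-\frac L2\T v=v$. Since $\rho_D$ is a nonnegative quadratic form, the first term has mean at most
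\[
\rho_D(v)+\frac L4\int\langle v,f_\omega\rangle^2\,\frac{\rho_D(f_\omega)}{p(\omega)}\,d\Xi(\omega)\le\|v\|^2+\frac L4\langle v,\T v\rangle.
\]
The total is at most $\langle v,(I+\frac L2\T)v\rangle=\langle g,v\rangle$.
\end{proof}

\begin{lem}[Covariance estimation]\label{lem:cov}
Let $v_1,\dots,v_r\in\R^d$ be i.i.d.\ with $\|v_i\|^2\le b$, where $b\ge1$. Let $\Gamma=\E v_1v_1^\top$ and $\hat\Gamma=\frac1r\sum_iv_iv_i^\top$. With probability at least $1-2de^{-r/(20b)}$,
\[
\tfrac12(I+\Gamma)\preceq I+\hat\Gamma\preceq\tfrac32(I+\Gamma).
\]
\end{lem}
\begin{proof}
Consider independent positive semidefinite $d\times d$ matrices of norm at most $\kappa$ whose means add up to $I$. By the matrix Chernoff inequality \citep[Theorem 1.1]{tropp}, their sum has spectrum in $[\frac12,\frac32]$ except with probability $2de^{-1/(10\kappa)}$. Apply this to $\frac1r(I+\Gamma)^{-1/2}(I+v_iv_i^\top)(I+\Gamma)^{-1/2}$, with $\kappa=2b/r$.
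\end{proof}

\begin{lem}[Coordinate descent; \citealp{leventhal}]\label{lem:solve}
Let $B$ be an $r\times d$ matrix whose rows have norm at most one. Let $M=I+BB^\top$, $\|x\|_M^2=x^\top Mx$ and $x^*=M^{-1}v$. Start at $x_0=0$, and at each step minimize $\frac12x^\top Mx-v^\top x$ over one uniformly chosen coordinate. Each step costs $O(d+1)$ operations, and
\[
\E\|x_j-x^*\|_M^2\le e^{-j/(2r)}\|x^*\|_M^2.
\]
\end{lem}
\begin{proof}
Updating coordinate $i$ lowers $\|x-x^*\|_M^2$ by $(M(x-x^*))_i^2/M_{ii}$. Since $M_{ii}\le2$ and $M\succeq I$, the average decrease is at least $\|x-x^*\|_M^2/(2r)$. The cost bound follows by keeping $B^\top x$ up to date.
\end{proof}

Assume from now on that $\nu\ge\max\{4,T,\log n_0\}$ and $t\le T$. Call $D$ \emph{$t$-regular} if $\Lambda_D\le2^{t+1}\nu$. For such a dictionary, $|D|\le2^{t+1}\nu$, and the rows of $B$ have squared norm at most $2\Lambda_D/r_t\le1$. By Lemma~\ref{lem:solve}, $\solve$ then reduces the squared error by the factor $e^{-C_0\nu/2}$ in expectation.

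\begin{lem}[Accuracy of the scores]\label{lem:score}
Building the score \eqref{eq:score} costs $O(2^t\nu^4(|D|+1))$ operations, and evaluating it costs $O(2^t\nu^3)$. For a fixed $t$-regular $D$ and a fixed $\omega$, with probability at least $1-e^{-\nu}$,
\begin{equation}\label{eq:interval}
\rho_D(f_\omega)+2^{-t}\le\hat\rho_t(\omega)\le108\big(\rho_D(f_\omega)+2^{-t}\big).
\end{equation}
\end{lem}
\begin{proof}
The costs follow from the definitions and Lemma~\ref{lem:solve}. Put
\[
e_1=b_\omega^\top M^{-1}b_\omega=\min_c\big\{\|b_\omega-Bc\|^2+\|c\|^2\big\}.
\]
Apply Lemma~\ref{lem:cov} to the vectors $(2^{t/2}\psi_\omega(z_i),(\psi_{\omega_j}(z_i)/\sqrt{p_j})_j)$, whose squared norms are at most $5\cdot2^t\nu$. Evaluate the two quadratic forms at $(2^{-t/2},-c)$ and minimize over $c$. This shows that $e_1+2^{-t}$ is between $\frac12$ and $\frac32$ times $\rho_D(f_\omega)+2^{-t}$.

Given the rows, the exact solutions $v_i=M^{-1}(g_i+Bg_i')$ are independent with law $N(0,M^{-1})$. Hence $e_2=\frac1J\sum_i(v_i^\top b_\omega)^2$ is distributed as $e_1\chi_J^2/J$. It lies in $[e_1/2,2e_1]$ except with probability $2e^{-cJ}$.

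Since $\E\|v_i\|_M^2=r_t$, Markov's inequality gives $\max_i\|\tilde v_i-v_i\|^2\le2^{-t-1}$ except with probability $J2^{t+1}r_te^{-C_0\nu/2}$. Let $e_3=\frac1J\sum_i(\tilde v_i^\top b_\omega)^2$. As $\|b_\omega\|^2\le2$, we get $|\sqrt{e_3}-\sqrt{e_2}|\le2^{-t/2}$. So $e_3+2^{-t}$ is within a factor $3$ of $e_2+2^{-t}$.

Altogether, $e_3+2^{-t}$ is between $\frac1{12}$ and $9$ times $\rho_D(f_\omega)+2^{-t}$. For $C_0$ large, each of the three failure probabilities is at most $e^{-\nu}/3$.
\end{proof}

In the \emph{idealized run}, every value $\hat\rho_t(\omega)$ is replaced, at no cost, by the nearest point of the interval in \eqref{eq:interval} with $D=D_t$. Let $\F_t$ be generated by the first $t$ rounds, and put $\pi_t=\int p_t\,d\Xi$.

\begin{pro}[Thinning]\label{pro:thin}
The idealized run has the following properties.
\begin{itemize}
\item[(a)] $\E[\rho_{D_t}(g)\mid\F_{t-1}]\le\langle g,(I+2^{t-1}\T)^{-1}g\rangle$ for every $g\in L^2(R)$.
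\item[(b)] $2^t\E\pi_t\lesssim1+\N(2^{-t})$, $\ \E|D_t|\lesssim\Nb_t$, and $\E\N_{D_t}\le2\N(2^{-t})$.
\item[(c)] $D_t$ is $t$-regular with probability at least $1-e^{-\nu}$.
\item[(d)] The expected cost of round $t$ is $O(2^t\nu^4\Nb_t)$.
\item[(e)] If $l$ features are drawn in total, the actual and idealized runs coincide with probability at least $1-T(l+1)e^{-\nu}$. This remains true when steps 1--3 of round $T$ are repeated.
\end{itemize}
The implied constants are absolute.
\end{pro}
\begin{proof}
(a) For $s<t$, we have $\hat\rho_s(\omega)\ge\rho_{D_s}(f_\omega)\ge\rho_{D_{t-1}}(f_\omega)$. Also $\rho_{D_{t-1}}(f_\omega)\le\|f_\omega\|^2\le1$. So $p_t(\omega)\ge\rho_{D_{t-1}}(f_\omega)$, and Lemma~\ref{lem:round} applies.

(b) We have $\pi_1=1$. For $t\ge2$, we use $p_t\le\hat\rho_{t-1}$ and part (a) to get
\[
\E\pi_t\le108\Big(\Tr\big(\T(I+2^{t-2}\T)^{-1}\big)+2^{1-t}\Big)\le108\cdot2^{-t}\big(4\N(2^{-t})+2\big).
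\]
The bound on the size follows from $\E|D_t|=\sum_{s\le t}2^s\E\pi_s$.

For a positive trace-class operator $X$,
\[
\Tr\big(X(I+X)^{-1}\big)=\min_Y\big\{\Tr(YY^*)+\Tr\big((I-Y)X(I-Y)^*\big)\big\},
\]
where $Y$ ranges over Hilbert--Schmidt operators. The left side is therefore concave and increasing in $X$. Since $\E\T_{D_t}=(2^{t+1}-2)\T$, we get $\E\N_{D_t}\le\N(2^{-t-1})\le2\N(2^{-t})$.

(c) For $s\le t$ we have $p_s\ge2^{-t}$. So each of the fewer than $2^{t+1}$ features drawn contributes to $2^{-t}\Lambda_{D_t}$ a term in $[0,1]$ with conditional mean $2^{-t}$. Hence $\E\exp(2^{-t}\Lambda_{D_t})\le e^{2(e-1)}\le e^4$. Markov's inequality bounds the failure probability by $e^{4-2\nu}\le e^{-\nu}$.

(d) A new feature reaches the score $\hat\rho_s$ only if $U\le p_s(\omega)$, which has conditional probability $\pi_s$. By Lemma~\ref{lem:score} and part (b), its expected screening cost is $O(1+\sum_{s<t}2^s\nu^3\E\pi_s)=O(\nu^3\Nb_t)$. There are $2^t$ new features. Building $\hat\rho_t$ costs $O(2^t\nu^4\Nb_t)$ in expectation.

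(e) Use the same randomness in both runs. They coincide unless the replacement changes some computed score. In the idealized run, $D_t$, the randomness used to build $\hat\rho_t$, and any feature drawn in a later round are mutually independent. The claim follows from part (c), Lemma~\ref{lem:score} and a union bound.
\end{proof}

\begin{lem}[Witness test]\label{lem:witness}
The witness test costs $O((n_0+2^t\nu^3)(|D|+1))$ operations. For every $\delta_0\in(0,1)$ there is $C$, depending only on $\delta_0$, with the following property. Let $D$ be a fixed $t$-regular dictionary and $a=\log(e/\alpha)$. If
\[
n_0\zeta_D\ge C\big(\sqrt{a\N_D}+a\big),
\]
then the test rejects with probability at least $1-\delta_0-e^{-\nu}$.
\end{lem}
\begin{proof}
The cost follows from the definitions and Lemma~\ref{lem:solve}. Let $\eta=\E_P\Psi_D-\E_Q\Psi_D$ and $\Sigma_D=\operatorname{Cov}_R(\Psi_D)$. Define $\mathcal Ac=\sum_jc_jf_{\omega_j}/\sqrt{p_j}$. Then $\T_D=\mathcal A\mathcal A^*$, $\Sigma_D=\mathcal A^*\mathcal A$ and $\eta=2\mathcal A^*u$. Consequently,
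\[
\eta^\top(I+\Sigma_D)^{-1}\eta=4\zeta_D,\qquad \Tr\big(\Sigma_D(I+\Sigma_D)^{-1}\big)=\N_D.
\]
By the law of total variance, $\operatorname{Cov}_P(\Psi_D)+\operatorname{Cov}_Q(\Psi_D)\preceq2\Sigma_D$. Thus $\operatorname{Cov}(\hat\eta)\preceq2\Sigma_D/n_0$.

Put $W=(I+B^\top B)^{-1}$. By Lemma~\ref{lem:cov}, except with probability $e^{-\nu}/2$,
\[
\tfrac23(I+\Sigma_D)^{-1}\preceq W\preceq2(I+\Sigma_D)^{-1}.
\]
Condition on rows for which this holds, and let $\zeta=\eta^\top W\eta\ge\frac83\zeta_D$. Then $\Sigma_D\preceq2W^{-1}$ and $\Tr((W\Sigma_D)^2)\le4\N_D$. So $w=W\hat\eta$ satisfies
\[
\E\,\eta^\top w=\zeta,\qquad\operatorname{Var}(\eta^\top w)\le\frac{4\zeta}{n_0},\qquad\E\,w^\top\Sigma_Dw\le2\zeta+\frac{8\N_D}{n_0}.
\]

Next we bound the error $\mathsf e=\tilde w-w$. We have $w=\hat\eta-B^\top x^*$ with $x^*=M^{-1}B\hat\eta$. Also $\|x^*\|_M^2\le\|\hat\eta\|^2\le4\Lambda_D$ and $W^{-1}\preceq(1+2\Lambda_D)I$. Since $\|B^\top x\|\le\|x\|_M$, Lemma~\ref{lem:solve} gives
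\[
\E\,\mathsf e^\top W^{-1}\mathsf e\le4\Lambda_D(1+2\Lambda_D)e^{-C_0\nu/2}\le\tfrac12e^{-2\nu}.
\]
Hence $\mathsf e^\top W^{-1}\mathsf e\le e^{-\nu}\le1/n_0$ except with probability $e^{-\nu}/2$. In that case $|\eta^\top\mathsf e|\le\sqrt{\zeta/n_0}$ and $\mathsf e^\top\Sigma_D\mathsf e\le2/n_0$.

By the inequalities of Chebyshev and Markov, except with a further probability $\delta_0/2$,
\[
\mathsf m:=\eta^\top\tilde w\ge\frac\zeta2,\qquad \mathsf v:=\tilde w^\top\Sigma_D\tilde w\le C'\Big(\zeta+\frac{\N_D+1}{n_0}\Big),
\]
where $C'$ depends only on $\delta_0$. The hypothesis then gives $n_0\mathsf m^2\ge C''a\mathsf v$, with $C''$ as large as we wish when $C$ is large. It also gives $n_0\ge Ca$, because $\zeta_D\le1$.

Given $\tilde w$, the $d_i$ are i.i.d.\ with mean $\mathsf m$ and variance at most $2\mathsf v$. Except with probability $\delta_0/2$, we therefore have
\[
\sum_id_i\ge\frac{n_0\mathsf m}2,\qquad\sum_id_i^2\le\frac{4n_0(\mathsf m^2+2\mathsf v)}{\delta_0}.
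\]
For $C$ large, these inequalities imply \eqref{eq:reject}.
\end{proof}

\begin{lem}[Noise at every scale]\label{lem:sigma}
Let $\beta>1$ and $0<a_0\le1$. Let $k$ be a large power of two and $\sigma^2=a_0k^{1-\beta}$. There is a $k\times k$ matrix $\Sigma$ with the following properties, where $C$ depends only on $\beta$.
\begin{itemize}
\item[(i)] $\Sigma\succeq\sigma^2I$, and $\sigma^2$ is an eigenvalue of multiplicity at least $k/2$.
\item[(ii)] The $j$-th largest eigenvalue of $\Sigma/k$ is at most $Ca_0j^{-\beta}$.
\item[(iii)] $\Sigma_{jj}\le C/\log^2k$ for every $j$.
\item[(iv)] Every principal submatrix $\Sigma_S$ of size $m\ge1$ satisfies $\Sigma_S^{-1}\preceq h(m)I$, where
\[
h(m)=\min\Big\{\sigma^{-2},\ \frac C{a_0}\Big[\big(m\log(ek/m)\big)^{\beta-1}+\log^2k\Big]\Big\}\ge1.
\]
\end{itemize}
\end{lem}
\begin{proof}
We use two standard facts about an $r\times k$ matrix $E$ with independent uniform entries $\pm r^{-1/2}$, where $r\le k$ \citep[Theorems 5.39 and 5.65]{vershynin}. There are absolute constants $C_1,c$ such that, with probability at least $1-4e^{-cr}$, both of the following hold:
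\begin{itemize}
\item $\|E\|^2\le C_1k/r$;
\item $\|Ev\|^2\ge\|v\|^2/2$ for every $v$ with $m$ nonzero entries, whenever $C_1m\log(ek/m)\le r$.
\end{itemize}
Let $r_0=(\log k)^{2/(\beta-1)}$. For each power of two $r\in[r_0,k/4]$, fix such a matrix $E_r$, and put
\[
\Sigma=a_0\Big(k^{1-\beta}I+\sum_rr^{1-\beta}E_r^\top E_r\Big).
\]
The sum has rank less than $k/2$, which gives (i). The terms with $r\le j/2$ have total rank less than $j$. The remaining terms and the multiple of the identity have total norm at most $Ca_0kj^{-\beta}$, which gives (ii). The columns of $E_r$ are unit vectors, so $\Sigma_{jj}\le Cr_0^{1-\beta}$, which gives (iii).

For (iv), let $r$ be the least power of two that is at least $\max\{r_0,C_1m\log(ek/m)\}$. If $r\le k/4$, then $\Sigma_S\succeq\frac12a_0r^{1-\beta}I$. Otherwise $\Sigma_S\succeq\sigma^2I\succeq a_0(4r)^{1-\beta}I$. Together with (i), this proves (iv).
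\end{proof}

\end{document}
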